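\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\bj}{\mathbf j}
\newcommand{\bJ}{\mathbf J}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An elementary proof of the optimal $L_2$-discrepancy bound for Halton's sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin proved that any $N\ge2$ consecutive terms of a two-dimensional Halton sequence have $L_2$-discrepancy $O(\log N)$, which is the best possible order. His proof rests on linear forms in $p$-adic logarithms. We give a short proof without Diophantine approximation. Its main arithmetic ingredient is that the multiplicative order of one base modulo the $j$th power of the other grows exponentially in $j$.
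\end{abstract}

\section{Introduction}

Let $\cP_N$ be a set of $N$ points in $[0,1)^s$, and put $B_\bx=[0,x_1)\times\dots\times[0,x_s)$. The \emph{local discrepancy} and the \emph{$L_q$-discrepancy} of $\cP_N$ are
\[
D(\bx,\cP_N)=\#(\cP_N\cap B_\bx)-Nx_1\cdots x_s,\qquad
D_q(\cP_N)=\|D(\cdot,\cP_N)\|_{L_q([0,1)^s)}.
\]
Given pairwise coprime integers $p_1,\dots,p_s\ge2$, define
\[
\phi_i\Big(\sum_{l\ge1}k_lp_i^{l-1}\Big)=\sum_{l\ge1}k_lp_i^{-l},\qquad k_l\in\{0,\dots,p_i-1\}.
\]
Halton's sequence is $H_s(k)=(\phi_1(k),\dots,\phi_s(k))$, $k\ge0$. Its first $N$ terms satisfy $D_\infty=O(\log^sN)$ \cite{Ha}.

By the work of Roth \cite{Ro1} and Proinov \cite{Pr}, $D_2$ is at least of order $\log^{(s-1)/2}N$ for every point set, and at least of order $\log^{s/2}N$ for infinitely many initial segments of every sequence. Point sets of the optimal order were shown to exist by Roth \cite{Ro2} and were constructed by Chen and Skriganov \cite{ChSk}. Digital sequences of the optimal order are given in \cite{DP} and, for all finite $q>1$, in \cite{DHMP}.

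Levin discovered that Halton's sequence is itself optimal when $s\ge2$. He treats the general case in \cite{Le2} and gives a separate, less technical proof for $s=q=2$ in \cite{Le1}. These are the only earlier proofs known to us, and both depend on Yu's theorem on linear forms in $p$-adic logarithms. We give an elementary proof of the theorem of \cite{Le1}. It is stated there for distinct primes, but we need only coprime bases.

\begin{theorem}
Let $p_1,p_2\ge2$ be coprime integers. There is a constant $C=C(p_1,p_2)$ such that for all integers $Q\ge0$ and $N\ge2$,
\[
D_2\big((H_2(k))_{k=Q}^{Q+N-1}\big)\le C\log N .
\]
\end{theorem}

The proof is organized as follows. Lemma 1 writes the local discrepancy as a sum of $O(\log^2N)$ bounded functions, called blocks. If they were orthogonal, we would be done. Lemma 2 bounds the average of a block over an arithmetic progression in terms of the residues $p_2^{t_2}\bmod p_1^{j_1}$ and $p_1^{t_1}\bmod p_2^{j_2}$. The new point is that we never need to know whether a particular residue is a bad one. The squares of these bounds have a bounded sum over \emph{all} residues, and by Lemma 3 no residue occurs too often. This gives Lemma 4, which is just enough for the orthogonality argument of Lemma 5.

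The separate tools are classical. The decomposition behind Lemma 1 is Halton's (see \cite[Chapter 3]{Ni}). Levin also starts from it and uses finite Fourier series, and a consequence of Lemma 3 appears in Case 3 of his Lemma 6, where it is deduced from Yu's theorem (we follow the numbering of the arXiv version of \cite{Le1}). Sums like \eqref{merit}, and their averages over the multipliers, are standard in the theory of good lattice points \cite[Chapter 5]{Ni}. Lemma 5 is a two-parameter form of McLeish's telescoping argument for mixingales \cite{Mc}; see \cite{PU} for related dyadic inequalities.

\section{Beginning of the proof}

Constants implied by $\ll$ and $\gg$ depend only on the bases. Put
\[
n=\lfloor\log_2N\rfloor+1,\qquad U=\{1,\dots,n\}^2,\qquad P_\bt=p_1^{t_1}p_2^{t_2},
\]
and give $G=\ZZ/(p_1p_2)^n\ZZ$ the uniform probability measure. We write $D(\bx)$ for the local discrepancy of the points in the Theorem.

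An \emph{arc modulo $M$} is a set $I=\{b,\dots,b+R-1\}+M\ZZ$ with $0\le R\le M$. Its density is $\rho(I)=R/M$. A \emph{block of level} $\bt\in U$ is a function
\begin{equation}\label{block}
F=\one_{I_1}\,\one_{I_2}\,\big(\one_I-\rho(I)\big),
\end{equation}
where $I_1,I_2,I$ are arcs modulo $p_1^{t_1},p_2^{t_2},P_\bt$ respectively. It has period $P_\bt$, so it is a function on $G$.

\begin{lemma}
There are a measure-preserving map $X:[0,1)^2\to G$ and blocks $F_{\bc,\bt}$ of level $\bt$ such that
\[
\Big|D(\bx)-\sum_{c_1=1}^{p_1-1}\sum_{c_2=1}^{p_2-1}\sum_{\bt\in U}F_{\bc,\bt}(X(\bx))\Big|\le2
\qquad\text{for all }\bx\in[0,1)^2.
\]
\end{lemma}

\begin{proof}
Write $[x_i]_t=p_i^{-t}\lfloor p_i^tx_i\rfloor=\sum_{l=1}^tx_{i,l}p_i^{-l}$ with digits $x_{i,l}$, and define $X=X(\bx)$ by
\[
X\equiv\sum_{l=1}^nx_{i,l}p_i^{l-1}\pmod{p_i^n},\qquad i=1,2.
\]
By the Chinese Remainder Theorem, $X$ is well defined and preserves measure.

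Replacing each $x_i$ by $[x_i]_n$ changes $D(\bx)$ by at most $2$. Indeed, the part removed from $B_\bx$ lies in the two strips $[x_i]_n\le y_i<[x_i]_n+p_i^{-n}$. Since $p_i^n>N$, each strip has area less than $1/N$ and contains at most one of our points.

The interval $[0,[x_i]_n)$ is the disjoint union of the intervals
\[
[x_i]_{t_i}-c_ip_i^{-t_i}+[0,p_i^{-t_i}),\qquad 1\le t_i\le n,\quad 1\le c_i\le x_{i,t_i}.
\]
Such an interval contains $\phi_i(k)$ exactly when $k+c_ip_i^{t_i-1}\equiv X\pmod{p_i^{t_i}}$. So the product of two of them contains $H_2(k)$ exactly when $k+\sigma\equiv X\pmod{P_\bt}$, where $\sigma$ depends only on $\bc$ and $\bt$. Let $R$ be the remainder of $N$ modulo $P_\bt$, and let $I=\{Q+\sigma,\dots,Q+\sigma+R-1\}+P_\bt\ZZ$. The rectangle then contains $\lfloor N/P_\bt\rfloor+\one_I(X)$ of our points, so it contributes $\one_I(X)-\rho(I)$ to the discrepancy. Finally, the condition $c_i\le x_{i,t_i}$ says that $X$ lies in the arc $I_i=\{c_ip_i^{t_i-1},\dots,p_i^{t_i}-1\}+p_i^{t_i}\ZZ$.
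\end{proof}

From now on, let $F_\bt$ be an arbitrary block of level $\bt$ for each $\bt\in U$. By Lemma 1, the Theorem follows from the estimate
\begin{equation}\label{goal}
\Big\|\sum_{\bt\in U}F_\bt\Big\|_2\ll n .
\end{equation}

Identify $G$ with $\ZZ/p_1^n\ZZ\times\ZZ/p_2^n\ZZ$. For $0\le r\le n$, let $E^{(i)}_r$ be the operator that averages a function over the residue classes modulo $p_i^r$ in the $i$th coordinate. Put $E^{(i)}_r=0$ for $r<0$. These operators are commuting orthogonal projections in $L_2(G)$, and
\begin{equation}\label{nested}
E^{(i)}_rE^{(i)}_{r'}=E^{(i)}_{\min(r,r')}.
\end{equation}
Let $E_\br=E^{(1)}_{r_1}E^{(2)}_{r_2}$. For $r_1,r_2\ge0$, this is the average over the residue classes modulo $P_\br$.

Put $e(y)=\exp(2\pi\sqrt{-1}\,y)$ and $\langle h\rangle_M=\max(1,\operatorname{dist}(h,M\ZZ))$. A function $f$ on $\ZZ/M\ZZ$ has Fourier coefficients $\widehat f(h)=M^{-1}\sum_{k\bmod M}f(k)e(-hk/M)$. Summing a geometric series gives
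\begin{equation}\label{geom}
|\widehat{\one_I}(h)|\le1/\langle h\rangle_M\qquad\text{for every arc $I$ modulo $M$.}
\end{equation}

\begin{lemma}
Let $j_1,j_2\ge0$, $A_i=p_i^{j_i}$ and $M=A_1A_2$. Then
\[
\|E_{\bt-\bj}F_\bt\|_\infty^2\ll\sum_{m=1}^M\Big(\frac{w_\bt(m)}m\Big)^{4/3},
\quad\text{where}\quad
w_\bt(m)=\frac1{\langle mp_2^{-t_2}\rangle_{A_1}\langle mp_1^{-t_1}\rangle_{A_2}}
\]
and the inverses are taken modulo $A_1$ and $A_2$ respectively.
\end{lemma}

\begin{proof}
If $I$ is an arc modulo $KM$ and $a\in\ZZ$, then $I'=\{\ell:a+K\ell\in I\}$ consists, modulo $M$, of the integers in a half-open interval of length $\rho(I)M$. Hence $I'$ is an arc modulo $M$, and $|\rho(I')-\rho(I)|\le1/M$. This holds for all positive integers $K$ and $M$.

We may assume that $\br=\bt-\bj$ has nonnegative coordinates, since otherwise $E_\br=0$. Fix $a$, and apply the observation to the three arcs in \eqref{block}, with $K=p_1^{r_1},p_2^{r_2},P_\br$. We get
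\[
F_\bt(a+P_\br\ell)=\one_{I_1'}(p_2^{r_2}\ell)\,\one_{I_2'}(p_1^{r_1}\ell)\,g(\ell),\qquad g=\one_{I'}-\rho(I),
\]
where $I_1',I_2',I'$ are arcs modulo $A_1,A_2,M$ and $|\widehat g(0)|\le1/M$.

The value $E_\br F_\bt(a)$ is the mean of this product over $\ell$ modulo $M$. Expand the three factors in Fourier series, with frequencies $h_1\bmod A_1$, $h_2\bmod A_2$ and $-m\bmod M$. The product of the three characters is
\[
e\big(\ell(h_1p_2^{t_2}+h_2p_1^{t_1}-m)/M\big).
\]
Since $A_i\mid p_i^{t_i}$, its mean vanishes unless $h_1\equiv mp_2^{-t_2}\pmod{A_1}$ and $h_2\equiv mp_1^{-t_1}\pmod{A_2}$. Using \eqref{geom} and $w_\bt(M-m)=w_\bt(m)$, we obtain
\begin{equation}\label{merit}
|E_\br F_\bt(a)|\le\sum_{m=1}^{M-1}\frac{w_\bt(m)}{\langle m\rangle_M}+\frac{w_\bt(M)}M
\le2\sum_{m=1}^M\frac{w_\bt(m)}m .
\end{equation}
As in the usual proof of Young's convolution inequality, we apply H\"older's inequality with exponents $4,4,2$:
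\[
\sum_{m=1}^M\frac{w_\bt(m)}m\le
\bigg(\sum_{m=1}^Mm^{-4/3}\bigg)^{\frac14}
\bigg(\sum_{m=1}^Mw_\bt(m)^{4/3}\bigg)^{\frac14}
\bigg(\sum_{m=1}^M\Big(\frac{w_\bt(m)}m\Big)^{4/3}\bigg)^{\frac12}.
\]
The first sum on the right is bounded. So is the second, which equals $\prod_{i=1}^2\sum_{h\bmod A_i}\langle h\rangle_{A_i}^{-4/3}$ by the Chinese Remainder Theorem.
\end{proof}

\section{The main lemmas}

\subsection{Multiplicative orders}

The following standard fact takes the place of Yu's theorem.

\begin{lemma}
For $j\ge0$, the multiplicative order of $p_2$ modulo $p_1^j$ is $\gg2^j$. The same holds with $p_1$ and $p_2$ interchanged.
\end{lemma}

\begin{proof}
Take a prime $p\mid p_1$, and let $\ord_p$ be the $p$-adic valuation. Suppose that $p^2\mid y$ and $y\ne0$. The congruence $(1+y)^k-1\equiv ky\pmod{y^2}$ shows that $\ord_p((1+y)^k-1)=\ord_p(ky)$ if $p\nmid k$ or $k=p$. By iteration, this holds for every $k\ge1$. Take $y=p_2^{p(p-1)}-1$, which is a multiple of $p^2$ by Euler's theorem. If $p_2^k\equiv1\pmod{p_1^j}$, then $p^j$ divides $(1+y)^k-1$, and hence it divides $ky$. Thus $k\ge2^j/y$.
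\end{proof}

\subsection{The application of Lemma 3}

\begin{lemma}
For $j_1,j_2\ge0$,
\[
S(\bj):=\sum_{\bt\in U}\|E_{\bt-\bj}F_\bt\|_\infty^2\ll(1+n2^{-j_1})(1+n2^{-j_2}).
\]
\end{lemma}

\begin{proof}
We keep the notation of Lemma 2 and fix $m$. By Lemma 3, as $t_2$ runs from $1$ to $n$, the residue $v=p_2^{-t_2}\bmod A_1$ takes each value $\ll1+n2^{-j_1}$ times. The map $v\mapsto mv\bmod A_1$ takes each value at most $\gcd(m,A_1)$ times. Since $\sum_{h\bmod A_1}\langle h\rangle_{A_1}^{-4/3}\ll1$, we have
\[
\sum_{t_2=1}^n\langle mp_2^{-t_2}\rangle_{A_1}^{-4/3}\ll(1+n2^{-j_1})\gcd(m,A_1).
\]
The sum over $t_1$ is bounded in the same way, so Lemma 2 gives
\[
S(\bj)\ll(1+n2^{-j_1})(1+n2^{-j_2})\sum_{m\ge1}\frac{\gcd(m,M)}{m^{4/3}}.
\]
The last sum is at most
\[
\sum_{d\mid M}\sum_{k\ge1}\frac d{(dk)^{4/3}}\le\zeta(4/3)\prod_{\text{primes }p\mid p_1p_2}(1-p^{-1/3})^{-1}\ll1.\qedhere
\]
\end{proof}

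Below, $J$ and $J_i$ run over the powers of two $1,2,4,\dots$ not exceeding $n+1$, and $j_i=J_i-1$.

\begin{lemma}
We have
\[
\Big\|\sum_{\bt\in U}F_\bt\Big\|_2\le\sum_{J_1,J_2}\big(J_1J_2\,S(\bj)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Consider the orthogonal projections
\[
\Pi_{\bt,\bJ}=\prod_{i=1}^2\big(E^{(i)}_{t_i+1-J_i}-E^{(i)}_{t_i+1-2J_i}\big).
\]
Their sum over $\bJ$ telescopes to $E_\bt$, because $t_i+1-2J_i<0$ for the largest $J_i$. As $E_\bt F_\bt=F_\bt$, it follows that
\[
\sum_\bt F_\bt=\sum_\bJ\sum_\bt\Pi_{\bt,\bJ}F_\bt .
\]
Fix $\bJ$, and split $U$ into at most $J_1J_2$ classes according to the residues $t_i\bmod J_i$. Distinct $\bt,\bt'$ in one class satisfy $|t_i-t_i'|\ge J_i$ for some $i$, so $\Pi_{\bt,\bJ}\Pi_{\bt',\bJ}=0$ by \eqref{nested}. Pythagoras' theorem within each class and the Cauchy--Schwarz inequality over the classes give
\[
\Big\|\sum_\bt\Pi_{\bt,\bJ}F_\bt\Big\|_2^2\le J_1J_2\sum_\bt\|\Pi_{\bt,\bJ}F_\bt\|_2^2\le J_1J_2\,S(\bj).
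\]
The last step uses $\Pi_{\bt,\bJ}=\Pi_{\bt,\bJ}E_{\bt-\bj}$. Now take square roots and sum over $\bJ$.
\end{proof}

Lemmas 4 and 5 yield
\[
\Big\|\sum_{\bt\in U}F_\bt\Big\|_2\ll\Big(\sum_J\sqrt{J(1+n2^{-J})}\Big)^2
\le\Big(\sum_J\sqrt J+\sqrt n\sum_J\sqrt{J2^{-J}}\Big)^2\ll n,
\]
because $\sum_J\sqrt J$ is a geometric sum with largest term at most $\sqrt{n+1}$. This proves \eqref{goal}, and with it the Theorem. \qed

\medskip
The remarks below are not needed for the Theorem. The first two extend the argument to the general upper bound of \cite[Theorem 1]{Le2}.

\begin{remark}
Let $2<q<\infty$. Burkholder's inequality \cite{Bu} states that $\|\sum d_k\|_q\le C_q\|(\sum d_k^2)^{1/2}\|_q$ for every finite sequence of martingale differences, whose first term need not have mean zero. By Minkowski's inequality, $\|\sum d_k\|_q^2\le C_q^2\sum\|d_k\|_q^2$. Within one class in the proof of Lemma 5, the functions $\Pi_{\bt,\bJ}F_\bt$ are martingale differences in $t_2$, and their sums over $t_2$ are martingale differences in $t_1$. We use this inequality twice in place of Pythagoras' theorem, and note that $\|\Pi_{\bt,\bJ}F_\bt\|_q\le4\|E_{\bt-\bj}F_\bt\|_\infty$. Lemma 5 then holds in $L_q$ with an extra factor $4C_q^2$. So the Theorem holds for $D_q$, with $C$ depending also on $q$.
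\end{remark}

\begin{remark}
Let $s\ge3$. Lemmas 1, 2, 5 and Remark 1 carry over with the same proofs. The error in Lemma 1 becomes $s$, and $w_\bt(m)=\prod_i\langle mu_i^{-1}\rangle_{A_i}^{-1}$ with $u_i=P_\bt/p_i^{t_i}$. The proof of Lemma 4 gives $S(\bj)\ll\mu$, where $\mu$ is the largest number of $\bt\in\{1,\dots,n\}^s$ sharing the same residues $u_1\bmod A_1,\dots,u_s\bmod A_s$.

To bound $\mu$, number the coordinates so that $J_1$ is the largest $J_i$. Given $t_2,\dots,t_s$, the residue of $u_2$ leaves $\ll1+n2^{-J_2}$ choices of $t_1$, by Lemma 3. The residue of $u_1$ leaves at most $\#Z$ choices of $(t_2,\dots,t_s)$, where
\[
Z=\Lambda\cap[-n,n]^{s-1},\qquad
\Lambda=\{z\in\ZZ^{s-1}:p_2^{z_2}\cdots p_s^{z_s}\equiv1\pmod{A_1}\}.
\]
The lattice $\Lambda$ has index $\gg2^{J_1}$ by Lemma 3. Its nonzero vectors $z$ have length $\gg J_1$, because the numerator and denominator of $p_2^{z_2}\cdots p_s^{z_s}$ are distinct and congruent modulo $A_1$. If $Z$ lies in a hyperplane, this separation gives $\#Z\ll(n/J_1)^{s-2}$. Otherwise $Z$ contains $s-1$ independent vectors, and the parallelepiped they span contains a fundamental domain of $\Lambda$. The translates of this domain by $Z$ are disjoint and lie in a cube of side $O(n)$, so $\#Z\ll n^{s-1}2^{-J_1}$. In both cases
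\[
J_1\cdots J_s\,S(\bj)\ll\big(n^{s-2}J_1+n^{s-1}J_1^{s-1}2^{-J_1}\big)\,J_2(1+n2^{-J_2})\prod_{i=3}^s\frac{J_i}{J_1}.
\]
Take square roots and sum. The sums over $J_3,\dots,J_s\le J_1$ contribute $O(1)$, the sum over $J_2$ contributes $O(n^{1/2})$, and the sum over $J_1$ contributes $O(n^{(s-1)/2})$. Hence $D_q((H_s(k))_{k=Q}^{Q+N-1})=O(\log^{s/2}N)$ for every finite $q$, uniformly in $Q$.
\end{remark}

\begin{remark}
For $s=1$ the optimal order is reached only after a modification such as symmetrisation (see \cite{FKP}), and Levin \cite[Remark 3]{Le1} asks why none is needed for $s\ge2$. In our proof the difference appears in Lemma 4. With only one base, the weight $w_\bt$ does not vary with the level. We then get only $S(j)\ll n$, and Lemma 5 gives $n$ instead of $\sqrt n$. A second base multiplies the frequencies by a unit that changes with the level, and few of these units allow a large average.
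\end{remark}

\end{document}
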